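\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\def\defn#1{\textbf{\textit{\boldmath #1}}}

\title{Graph Orientation Dichotomies \\ Without Crossovers or Discharging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How hard is it to direct the edges of a graph so that every vertex gets an
in-degree from its own allowed set? When individual edges can be forced, the
MIT Hardness Group gave a complete P vs.\ NP-complete classification, for both
general and planar graphs. We give a shorter proof of both dichotomies.
For the planar polynomial cases, we replace eight reduction rules and a
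discharging argument by repeated calls to 2SAT, justified by one application of
Euler's formula. For the hard cases, we use a single reduction from Positive
Planar 1-in-3SAT, in which crossings only have to conserve flow.
\end{abstract}

\section{Introduction}

Orientation problems are convenient sources for geometric hardness proofs,
because a directed edge is easy to represent by a wire. Horiyama et
al.~\cite{HINSU} used one to study tromino tiling. The MIT Hardness
Group~\cite{MIT} developed this idea into a general framework, centered on a
dichotomy for in-degree constraints with constants. Its planar version has an
unexpected threshold: a family of problems that is NP-complete when certain
vertices have degree $3$ or $4$ becomes polynomial at degree $5$.
Cai, Fu, Guo, and Williams~\cite{CFGW} had earlier found the same threshold for
counting orientations, along with a polynomial-time algorithm above it.

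Both known algorithms simplify the instance recursively, and both need a special
analysis of wheel-shaped configurations at degree $5$. The hardness proof
in~\cite{MIT} classifies a family of copying gadgets, applies the planar version
of Schaefer's dichotomy~\cite{DK,KKR}, and builds crossovers in five situations.
In this paper, we prove the full dichotomy without these steps.

\subsection{Problem}

We use the terminology of~\cite{MIT}. For $j\ge1$ and $S\subseteq\{0,\dots,j\}$,
a vertex of type \defn{$S$-in-$j$} has degree $j$ and is satisfied by an
orientation if its in-degree lies in $S$. We write $i$-in-$j$ when $S=\{i\}$.
The \defn{constants} are $0$-in-$1$ and $1$-in-$1$, and the
\defn{$j$-equalizer} is $\{0,j\}$-in-$j$.

Fix a finite set $\Gamma$ of types. An instance of \defn{$\Gamma$-GO$_c$}
(Graph Orientation with constants) is a graph in which each vertex has a type in
$\Gamma$ or is a constant. The question is whether some orientation satisfies
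every vertex. Parallel edges and loops are allowed; a loop contributes one
incoming and one outgoing end. \defn{Planar $\Gamma$-GO$_c$} is the restriction
to planar graphs. Both problems are in NP.

A type is also a Boolean relation, with $1$ standing for an incoming edge.
It is \defn{bijunctive} if it is closed under coordinatewise majority of three
tuples, and \defn{affine} if it is closed under coordinatewise XOR of three
tuples. Let $\Delta\Gamma$ be the set of all differences between consecutive
elements of a set $S$, over all types $S$-in-$j$ in $\Gamma$.

\subsection{Results}

We reprove Theorems~3.12 and~3.16 of~\cite{MIT}.

\begin{theorem}\label{thm:main}
Consider the following conditions on $\Gamma$:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item every type is bijunctive;
\item every type is affine;
\item no element of $\Delta\Gamma$ exceeds $2$;
\item $\gcd\Delta\Gamma\ge5$, and every type has $S\subseteq\{0,j\}$ or $S=\{1\}$;
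\item $\gcd\Delta\Gamma\ge5$, and every type has $S\subseteq\{0,j\}$ or $S=\{j-1\}$.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Gamma$-GO$_c$ is in P if one of \textup{(1)--(3)} holds, and is
NP-complete otherwise.
\item Planar $\Gamma$-GO$_c$ is in P if one of \textup{(1)--(5)} holds, and is
NP-complete otherwise.
\end{enumerate}
\end{theorem}

Two ideas account for the simplification.

\begin{enumerate}
\item \textbf{Count using a solution.}
The earlier algorithms find a reducible configuration in \emph{every} planar
instance that is not yet easy. It is enough to make progress on
\emph{satisfiable} instances, because then we may reject whenever we get stuck.
A satisfying orientation tells us which edges to contract before applying
Euler's formula, and the resulting count treats all degrees $k\ge5$ alike.
\item \textbf{Let crossings leak.}
We arrange that edges cross only inside clause gadgets, whose soundness follows
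from conservation of flow. A crossing can then be replaced by a $2$-in-$4$
vertex, even though that vertex lets signals turn.
\end{enumerate}

Several ingredients come from~\cite{MIT}: the use of substrings, the copying of
clauses, the gadget for $2$-in-$4$, the $4$-equalizer and $\{1,j\}$-in-$j$
gadgets in Lemma~\ref{lem:both}, and the cancellation of two adjacent equalizers
in Lemma~\ref{lem:forks}. We reprove each of them. Describing their
$4$-equalizer gadget as an octahedron lets it handle $3$-equalizers as well.
The majority argument in Lemma~\ref{lem:one} is standard in proofs of Schaefer's
theorem~\cite{Schaefer}, and probing a relaxation for forced values is a
standard technique in constraint solving (see, e.g.,~\cite{DB}).
We do not revisit the variants without constants or the puzzle applications
in~\cite{MIT}.

\subsection{Outline}

Section~\ref{sec:background} lists the three classical results that we use.
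Section~\ref{sec:go} proves Theorem~\ref{thm:main}, first for general graphs and
then for planar graphs. The planar algorithm is in Section~\ref{sec:algorithm},
which does not depend on the hardness proofs.

\section{Classical Satisfiability and Factor Results}\label{sec:background}

The first two results give conditions (1)--(3), as they do in~\cite{MIT}.
The third is the source of our reduction.

\begin{theorem}[\cite{Schaefer}]\label{thm:schaefer}
A bijunctive relation is defined by a 2CNF formula, and an affine relation by a
system of linear equations over $\mathbb F_2$. Satisfiability of both is in P.
\end{theorem}

\begin{theorem}[General factors \cite{Cornuejols}]\label{thm:factor}
Suppose each vertex $v$ of a graph has a nonempty set
$B_v\subseteq\{0,\dots,\deg v\}$ whose consecutive elements differ by at
most~$2$. We can decide in polynomial time whether some spanning subgraph has
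degree in $B_v$ at every $v$.
\end{theorem}

\begin{theorem}[Positive Planar 1-in-3SAT {\cite[Section~3]{MR}}]\label{thm:1in3}
Given clauses of three unnegated variables each, with a planar variable--clause
incidence graph, it is NP-complete to decide whether some assignment makes
exactly one variable true in every clause.
\end{theorem}

\section{Graph Orientation with Constants}\label{sec:go}

We start with the cases that do not need planarity.

\begin{lemma}\label{lem:easy}
If one of \textup{(1)--(3)} holds, then $\Gamma$-GO$_c$ is in P.
\end{lemma}
\begin{proof}
Represent the direction of each edge by a Boolean variable, so that each vertex
imposes its relation on literals. Then Theorem~\ref{thm:schaefer} handles (1)
and (2).

For (3), reject if some vertex has $S=\emptyset$. Otherwise, subdivide every
edge three times. Let $B_v=S$ at each original $S$-in-$j$ vertex and
$B_v=\{1\}$ at each new vertex. A valid subgraph uses alternate edges of each
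subdivided edge, so it uses exactly one of the two end edges. Reading that end
as the head identifies valid subgraphs with satisfying orientations, and
Theorem~\ref{thm:factor} applies.
\end{proof}

Reversing all edges replaces each $S$ by $\{j-i:i\in S\}$. This symmetry
preserves (1)--(3), swaps (4) with (5), swaps the constants, and swaps
$1$-in-$3$ with $2$-in-$3$.

A \defn{gadget} is a plane graph with typed vertices and some dangling edges,
called \defn{ports}, in its outer face. It \defn{simulates} a type if the port
orientations that extend to satisfy all its vertices are exactly those allowed
by the type. A type is \defn{available} if some gadget made from $\Gamma$ and
constants simulates it. Substituting a gadget for a vertex preserves
satisfiability and planarity; the order of the ports is irrelevant because types
are symmetric. So we may use available types in reductions and in further
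gadgets.

The \defn{bitstring} of $S$-in-$j$ is $b_0b_1\cdots b_j$, where $b_i=1$ exactly
when $i\in S$. Attaching a constant to one edge deletes the first or the last
bit, which gives the following.

\begin{observation}\label{obs:substring}
A type is available if its bitstring is a substring of the bitstring of a type
in $\Gamma$. In particular, the $a$-equalizer is available for every
$a\in\Delta\Gamma$.
\end{observation}

\subsection{Equalizers}

In Sections~\ref{sec:general} and~\ref{sec:planar}, equalizers serve as
variables. We call an equalizer \defn{true} if its edges point away from it, and
\defn{false} otherwise. When (3) fails, we write
\[
d=\max\Delta\Gamma\ge3,\qquad g=\gcd\Delta\Gamma .
\]

\begin{lemma}\label{lem:equalizers}
If \textup{(3)} fails, then the $a$-equalizer is available for every positive
multiple $a$ of $g$. A gadget for the $rd$-equalizer can be built in time
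polynomial in $r$.
\end{lemma}
\begin{proof}
Suppose the $a$-equalizer and the $b$-equalizer are available. If $a>b$, joining
them by $b$ parallel edges simulates the $(a-b)$-equalizer. For the sum, take a
$d$-equalizer as a hub. Join it by one edge to an $a$-equalizer, by one edge to
a $b$-equalizer, and by $d-2\ge1$ edges to another $d$-equalizer. All three
neighbors take the value opposite to the hub, and they have
$(a-1)+(b-1)+2=a+b$ ports in total.

Thus the available degrees include $\Delta\Gamma$ and are closed under sums and
positive differences, so they include all positive multiples of $g$.
Adding $d$ to the degree costs three $d$-equalizers, which proves the second
claim.
\end{proof}

\subsection{The General Dichotomy}\label{sec:general}

\begin{lemma}\label{lem:one}
If \textup{(1)--(3)} all fail, then $1$-in-$3$ or $2$-in-$3$ is available.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:substring}, we may assume that no bitstring contains
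\texttt{0100} or \texttt{0010}. We claim that a non-affine type then contains
\texttt{110} or \texttt{011}. If it contains neither, then its bitstring is all
ones or has no two adjacent ones. In the latter case, whenever $i\in S$ and
$0<i<j$, the two excluded substrings force each of $i\pm2$ that lies in $[0,j]$
into $S$. So $S$ is everything, a subset of $\{0,j\}$, or a full parity class.
All of these are affine, which proves the claim.

Hence $g=1$, and every equalizer is available. Subdividing an edge with a
$2$-equalizer negates the value that it carries, so we can apply types to
literals and constants. From \texttt{110} or \texttt{011} we obtain the
constraint $\neg x\vee\neg y$.

Take a non-bijunctive $R\in\Gamma$, and tuples $\alpha,\beta,\gamma\in R$ whose
majority $m$ is not in $R$. In each coordinate, at most one of
$\alpha,\beta,\gamma$ differs from $m$. Give $R$ the $i$th argument
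$m_i\oplus x$, $m_i\oplus y$, or $m_i\oplus z$ if $\alpha$, $\beta$, or $\gamma$
respectively differs from $m$ there, and the constant $m_i$ otherwise. This
constraint on $(x,y,z)$ accepts $100$, $010$, and $001$, and rejects $000$.
Adding $\neg x\vee\neg y$, $\neg y\vee\neg z$, and $\neg z\vee\neg x$ leaves
exactly those three assignments.

Draw the three binary constraints on the sides of a triangle $xyz$, with $R$
inside. Because $R$ is symmetric, its edges to each variable can be made
consecutive, so the drawing is planar. Give each variable one port. Exactly one
port points out, and it can be any of the three, so we have simulated
$2$-in-$3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Lemma~\ref{lem:easy} gives the polynomial cases. In all other cases,
Lemma~\ref{lem:one} and reversal let us assume that $1$-in-$3$ is available.
Given an instance $\varphi$ of Positive Planar 1-in-3SAT, build a graph
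$G_\varphi$ as follows. A variable with $r\ge1$ occurrences becomes an
$rd$-equalizer (Lemma~\ref{lem:equalizers}). A clause becomes $d$ vertices of
type $1$-in-$3$, each adjacent to the three variables of the clause. The
satisfying orientations of $G_\varphi$ are exactly the solutions of $\varphi$.
\end{proof}

\subsection{The Planar Dichotomy}\label{sec:planar}

To make $G_\varphi$ planar, we need both types from Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:both}
If \textup{(1)--(5)} all fail, then both $1$-in-$3$ and $2$-in-$3$ are available.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:one} and reversal, assume that $1$-in-$3$ is available.
We simulate $2$-in-$3$.

\emph{Case $g\le4$.} The $k$-equalizer is available for some $k\in\{3,4\}$.
Label the vertices of an octahedron by $\mathbb Z_6$, with $i$ opposite $i+3$.
Its faces are the six triples $\{i,i+1,i+2\}$ and the two caps $\{0,2,4\}$ and
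$\{1,3,5\}$. Select all eight faces if $k=4$, and all but the caps if $k=3$, so
that each vertex is on $k$ selected faces. Put a $k$-equalizer $x_i$ at vertex
$i$. In each selected face, put a $1$-in-$3$ joined to its three corners.
Finally, delete the $1$-in-$3$ in face $\{5,0,1\}$, keep its edges as ports, and
make this face the outer face.

The faces $\{i,i+1,i+2\}$ for $i=0,1,2,3$ force $x_0+x_1+x_2=1$ and
$x_{i+3}=x_i$ for all $i$. Conversely, these three assignments satisfy every
face, since a face contains one vertex from each opposite pair. So exactly one
of $x_5,x_0,x_1$ is true, and it can be any of them. The gadget simulates
$2$-in-$3$.

\emph{Case $g\ge5$.} If some bitstring contains \texttt{0010}, we are done.
Otherwise, because no bitstring contains \texttt{11} or \texttt{101}, no set $S$
has an element in $[2,j-1]$, and no $S$ contains both $0$ and $1$. As (4) fails,
some type must be $\{1,j\}$-in-$j$, with $j-1\in\Delta\Gamma$ and thus $j\ge6$.

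Join such a vertex $v$ to a $(j-1)$-equalizer $u$ by $j-2$ parallel edges,
leaving two ports at $v$ and one at $u$. If the port of $u$ points out, then $v$
has in-degree at least $j-2>1$, so both its ports must point in. If the port of
$u$ points in, then $v$ has in-degree at most $2<j$, so exactly one of its ports
must point in. This gadget simulates $2$-in-$3$.
\end{proof}

The polynomial side rests on the next lemma, whose proof is in
Section~\ref{sec:algorithm}.

\begin{lemma}\label{lem:algorithm}
Let $k\ge5$. Satisfiability is decidable in polynomial time for planar instances
in which every vertex has $S\subseteq\{0,j\}$ or $S=\{1\}$, and every equalizer
has degree divisible by $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemma~\ref{lem:easy} covers (1)--(3). Under (4), the degree of each equalizer
lies in $\Delta\Gamma$, so Lemma~\ref{lem:algorithm} applies with
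$k=\gcd\Delta\Gamma$. Reversal gives (5). Now assume that all five conditions
fail, so Lemma~\ref{lem:both} applies.

Define the \defn{net flow} at a vertex as its in-degree minus its out-degree.
It is $-1$ at a satisfied $1$-in-$3$ and $+1$ at a satisfied $2$-in-$3$.
Take a $4$-cycle that alternates between these two types, with one port at each
vertex. The net flows sum to $0$, so exactly two ports point in. Any two can:
if they are at the $1$-in-$3$ vertices, direct all cycle edges away from those
vertices; if they are at the $2$-in-$3$ vertices, direct the cycle cyclically;
and if they are adjacent, do the same but make the $1$-in-$3$ with the incoming
port a source of the cycle by reversing the edge from the other $2$-in-$3$.
Thus $2$-in-$4$ is available.

Draw $G_\varphi$ along a plane drawing of the incidence graph of $\varphi$.
Each incidence becomes a bundle of $d$ parallel edges, and the $d$ copies of
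each clause lie in a small disk that is entered by three bundles. All crossings
can be kept inside these disks, with $O(d^2)$ per disk and two edges at each.
Replace every crossing by a $2$-in-$4$ vertex, obtaining a planar instance
$G'_\varphi$.

A satisfying orientation of $G_\varphi$ also satisfies $G'_\varphi$, because two
directed edges through a crossing give it in-degree $2$. Conversely, take a
satisfying orientation of $G'_\varphi$, and consider a clause with $\tau$ true
variables. Its three bundles carry net flow $\tau d-(3-\tau)d$ into its disk.
The disk contains $d$ vertices of net flow $-1$, and all its other vertices have
net flow $0$. So $(2\tau-3)d=-d$, that is, $\tau=1$. The equalizers therefore
give a solution of $\varphi$.
\end{proof}

\subsection{The Planar Algorithm}\label{sec:algorithm}

We first isolate the one fact about planar graphs that we need. In a digraph,
call a vertex of in-degree $1$ a \defn{wire} if its out-degree is $1$, and a
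\defn{fork} if its out-degree is at least $2$. A set $X$ of edges is
\defn{flippable} if
\begin{enumerate}[label=(F\arabic*),nosep]
\item at each source, sink, and wire, $X$ contains all of the edges or none; and
\item at each fork, if $X$ contains an outgoing edge, then it contains the
incoming edge and no other outgoing edge.
\end{enumerate}

\begin{lemma}\label{lem:forks}
Let $k\ge5$. Let $H$ be a plane digraph in which every vertex is a wire, a fork,
or a source or sink whose degree is a positive multiple of $k$. If every edge
lies in a flippable set, then $H$ has no fork.
\end{lemma}
\begin{proof}
Suppose that $H$ has a fork.

\textbf{Normalizing.}
Split every source and sink into vertices of degree exactly $k$, each taking
consecutive edges. Next, suppose that a directed path from a source to a sink
has only wires as internal vertices (possibly none). Contract this path. The new
vertex has $k-1$ consecutive outgoing edges followed by $k-1$ consecutive
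incoming edges. Pair them in nested fashion, and split the vertex into $k-1$
wires accordingly. By (F1), a flippable set contains all or none of the edges
involved, so what remains of it is still flippable. Repeat while such a path
exists; each step removes a source. Finally, keep only one connected component
that has a fork. All these operations preserve the hypotheses.

\textbf{Decomposing into trees.}
By (F1) and (F2), a flippable set that contains the last edge of a directed walk
contains the whole walk. This has two consequences.

First, $H$ has no directed cycle. A cycle of wires would be a component with no
fork. If a cycle passes through a fork, take an edge that leaves this fork and
is not on the cycle. A flippable set containing that edge contains the whole
cycle, violating (F2).

Second, two different outgoing edges of a fork cannot lead to the same sink,
since a flippable set containing the edges of that sink would contain both.

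Wires and forks have in-degree $1$, so the edges of $H$ are partitioned into
trees: for each edge $e$ leaving a source, the tree of $e$ consists of the
directed paths that start with $e$. Call the edges that enter sinks \defn{leaves}.
After normalizing, every tree contains a fork. Hence
\begin{equation}\label{eq:leaves}
\text{every tree has at least two leaves, and its leaves enter distinct sinks.}
\tag{$*$}
\end{equation}

\textbf{Counting.}
Say there are $s$ sources and $t$ sinks. Contract every edge that is not a leaf.
This merges each wire and fork into its source, and gives a connected plane
bipartite multigraph $B$ with $s+t$ vertices and $kt$ edges. The leaves of each
tree are consecutive around their source in $B$. There are $ks$ trees, so
\eqref{eq:leaves} gives $kt\ge2ks$, that is, $s\le t/2$.

A \defn{digon} is a face of length $2$. We claim that two consecutive corners at
a sink cannot both belong to digons. Otherwise, three consecutive edges
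$e_1,e_2,e_3$ at the sink come from one source, and $e_1$ and $e_3$ are the two
neighbors of $e_2$ around that source too. The tree of $e_2$ has at least two
leaves, and they are consecutive, so it contains $e_1$ or $e_3$. This
contradicts \eqref{eq:leaves}.

Let $c$ be the number of corners at sinks that do not belong to digons.
By the claim, $c\ge\lceil k/2\rceil t\ge3t$. A face of length $2\ell$ has $\ell$
corners at sinks, so $B$ has $kt-c$ digons and at most $c/2$ other faces.
Euler's formula now gives the contradiction
\[
2\;\le\;(s+t)-kt+\Bigl(kt-c+\frac c2\Bigr)
\;=\;s+t-\frac c2\;\le\;\frac t2+t-\frac{3t}2\;=\;0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algorithm}]
Call a vertex with $S=\{1\}$ a \defn{selector}.

\textbf{Algorithm.}
We maintain a 2CNF formula $\Phi$ whose variables are the directions of the
edges. Initially, $\Phi$ says that at most one edge points into each selector,
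and that every other vertex is satisfied. (For $S\subseteq\{0,j\}$, this takes
only equivalences, unit clauses, or the empty clause.) All selectors start out
\defn{pending}. An edge end at $v$ is a \defn{candidate} if some solution of the
current $\Phi$ directs it into $v$; one call to 2SAT tests this.
\begin{enumerate}[nosep]
\item While some pending selector $v$ has at most two candidates, add to $\Phi$
the (possibly empty) clause saying that one of them points into $v$, and mark
$v$ as no longer pending.
\item Accept if $\Phi$ is satisfiable and no selector is pending. Otherwise,
reject.
\end{enumerate}
Each selector is processed at most once, so the running time is polynomial.

\textbf{Correctness.}
If we accept, then $\Phi$ enforces every vertex constraint, so the instance is
satisfiable. Conversely, let $O$ be a satisfying orientation. By induction, $O$
satisfies $\Phi$ throughout, so we only have to show that no selector is pending
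at the end.

For each solution of the final $\Phi$, consider its \defn{difference set} $X$,
the set of edges on which it disagrees with $O$. Let $H$ be the plane digraph
formed by the union of all difference sets, directed as in $O$, with no isolated
vertices. We check that Lemma~\ref{lem:forks} applies to $H$, with the
difference sets as flippable sets.

A vertex of $H$ that is not a selector must be an equalizer, and each $X$
contains all of its edges or none. So it is a source or sink of $H$ with degree
divisible by $k$, and (F1) holds there.

Now let $v$ be a selector in $H$, with incoming edge $e$ in $O$. Since $\Phi$
allows at most one edge into $v$, any $X$ that contains an outgoing edge of $v$
contains $e$ and no other outgoing edge. So $e$ is in $H$, the condition in (F2)
holds at $v$, and the candidates at $v$ are exactly its edge ends in $H$.
If $v$ has degree at least $3$ in $H$, it is a fork. Otherwise, $v$ is not
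pending, so $\Phi$ requires an edge into $v$, and any $X$ that contains $e$ also
contains an outgoing edge. Then $v$ is a wire, and (F1) holds there.

By Lemma~\ref{lem:forks}, $H$ has no fork. So a selector has two candidates if
it is in $H$, and one if it is not. In neither case can it still be pending.
\end{proof}

\begin{remark}
The algorithm uses neither $k$ nor an embedding. The bound $k\ge5$ enters only
through $\lceil k/2\rceil\ge3$. Lemma~\ref{lem:forks} is false for $k=4$, as the
full octahedron of Lemma~\ref{lem:both} with any of its three solutions shows.
\end{remark}

\begin{thebibliography}{MIT26}

\bibitem[CFGW15]{CFGW}
Jin-Yi Cai, Zhiguo Fu, Heng Guo, and Tyson Williams.
A Holant dichotomy: Is the FKT algorithm universal?
In \emph{Proceedings of FOCS}, 2015. Full version: arXiv:1505.02993.

\bibitem[Cor88]{Cornuejols}
G\'erard Cornu\'ejols.
General factors of graphs.
\emph{Journal of Combinatorial Theory, Series B}, 45(2):185--198, 1988.

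\bibitem[DB97]{DB}
Romuald Debruyne and Christian Bessi\`ere.
Some practicable filtering techniques for the constraint satisfaction problem.
In \emph{Proceedings of IJCAI}, 1997.

\bibitem[DK15]{DK}
Zden\v{e}k Dvo\v{r}\'ak and Martin Kupec.
On planar Boolean CSP.
In \emph{Proceedings of ICALP}, 2015.

\bibitem[HIN$^+$17]{HINSU}
Takashi Horiyama, Takehiro Ito, Keita Nakatsuka, Akira Suzuki, and Ryuhei Uehara.
Complexity of tiling a polygon with trominoes or bars.
\emph{Discrete \& Computational Geometry}, 58(3):686--704, 2017.

\bibitem[KKR19]{KKR}
Alexandr Kazda, Vladimir Kolmogorov, and Michal Rol\'inek.
Even delta-matroids and the complexity of planar Boolean CSPs.
\emph{ACM Transactions on Algorithms}, 15(2), 2019.

\bibitem[MIT26]{MIT}
MIT Hardness Group, Zachary Abel, Erik D. Demaine, Jenny Diomidova, Jeffery Li,
and Zixiang Zhou.
Planar graph orientation frameworks, applied to KPlumber and polyomino tiling.
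arXiv:2603.03488, 2026.

\bibitem[MR08]{MR}
Wolfgang Mulzer and G\"unter Rote.
Minimum-weight triangulation is NP-hard.
\emph{Journal of the ACM}, 55(2), 2008. arXiv:cs/0601002.

\bibitem[Sch78]{Schaefer}
Thomas J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proceedings of STOC}, pages 216--226, 1978.

\end{thebibliography}

\end{document}
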